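# A short elementary proof of the theorem on iterated product sets with shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson, Roche-Newton and Zhelezov proved that a finite set of rationals and a non-zero rational shift of it cannot both have small $k$-fold product sets. We prove this by a single induction that only counts disjoint subsets of a product set. No result from additive combinatorics or Diophantine geometry is used. The same induction proves the Bourgain–Chang sum-product theorem.

## 1. Introduction

For a finite set $A$, write $A^{(k)}=\{a_1\cdots a_k:a_i\in A\}$. The following is the main theorem of Hanson, Roche-Newton and Zhelezov [6, Theorem 1.1], with an explicit value of $k$.

**Theorem 1.** *Let $b$ be a positive integer and $k=(24b)^{16b+4}$. Let $u$ be a non-zero rational, and let $A\subset\mathbb Q$ be any finite set other than $\{0,-u\}$, $\{0,-2u\}$ and $\{-u,u\}$. Then*
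$$\max\{|A^{(k)}|,\ |(A+u)^{(k)}|\}\ge |A|^b .$$

The three excluded sets are not mentioned in [6], but they must be excluded. For each of them, both product sets have exactly two elements for every $k$.

### Previous proofs

Theorem 1 is an analogue of the theorem of Bourgain and Chang [1], which has the sumset $kA$ in place of $(A+u)^{(k)}$. It was first proved using their machinery. The simplest earlier proof that I know is the one in the final version of [6], which states the value $k=(16b)^{1616b^2}$. It has four ingredients:

1. A decoupling inequality for weighted energies, proved with Dirichlet polynomials and modelled on work of Chang [2].
2. The query-complexity Freiman–Ruzsa theorem of Zhelezov and Pálvölgyi [10]. This rests on a lemma about trees and on the sumset inequality for quasicubes of Matolcsi, Ruzsa, Shakan and Zhelezov [8]. A shorter proof of that inequality is in [5]. Green, Manners and Tao [4] gave an entropy proof of a version of the structure theorem.
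3. A covering argument for $\Lambda$-constants, using Ruzsa's triangle inequality.
4. A pigeonhole argument that finds an iterated product set with small doubling.

Mudgal [9] extended the theorem to polynomial images of $A$. Harrison, Mudgal and Schmidt [7] extended it, up to a constant factor, to $\mathbb C$ and to one-dimensional algebraic groups. Their proof uses the weak polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [3], together with uniform $S$-unit and Mordell–Lang bounds.

### What is new

The contribution of this paper is a proof of Theorem 1 that needs none of the four ingredients above, and no Fourier analysis, entropy or Plünnecke–Ruzsa inequalities. We prove the following inequality directly and then iterate it. Let
$$L=\{(a,a+1):a\in\mathbb Q\setminus\{0,-1\}\},$$
a subset of the group $\mathbb Q^*\times\mathbb Q^*$ under coordinatewise multiplication.

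**Theorem 2.** *Let $m$ be a positive integer and $\eta=(3m)^{-2m-4}$. For all finite non-empty sets $X\subset L$ and $B\subset\mathbb Q^*\times\mathbb Q^*$,*
$$|BX|\ge |B|^{1-\eta}|X|^{m\eta}. \tag{1}$$

The proof is by induction on $|X|$. We find a proper subset $X_0\subset X$, not too small, that lies in one coset of a subgroup $H$. Since $m\eta$ is tiny, passing from $X$ to $X_0$ costs very little. If $B$ is spread over many cosets of $H$, the exponent $1-\eta$ repays this cost. Otherwise one coset contains a large piece of $B$, and we repay the cost by using that piece twice.

Sections 2–4 contain the whole proof, and Section 5 gives two quick consequences. Our value of $k$ is smaller than the one stated in [6], but I claim no quantitative advantage over the deep methods of [3, 7]. The energy estimates of [6], and Theorem 1.3 there, are bypassed and not reproved.

Several ideas are borrowed. Working with the pairs $(a,a+1)$ and exploiting the symmetry $a\mapsto 1/a$ comes from [6]. Isolating the elements of least $p$-adic valuation goes back to [2]. Proving a product-set inequality with an arbitrary auxiliary set by passing to fibres is in the spirit of [8]. Case 2 in Section 3 adapts the textbook proof that $|S+T|\ge|S|+|T|-1$ for finite non-empty sets of reals.

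## 2. Subsets of $L$ split

Fix a positive integer $m$, and put
$$\delta=(3m)^{-2},\qquad \eta=\delta^{m+2}=(3m)^{-2m-4}.$$
We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$.

**Definition.** A finite subset $X$ of an abelian group $G$ *splits* if it has a proper subset $X_0$ of one of the following two kinds.

- **(I)** $X_0$ is the intersection of $X$ with a coset of a subgroup $H$ of $G$, and $|X_0|\ge(1-\delta)|X|$.
- **(II)** $X_0=\{x\in X:f(x)=t\}$ for some homomorphism $f:G\to(\mathbb R,+)$ and some $t\in\mathbb R$, and $|X_0|\ge\delta|X|$.

**Lemma 3.** *Every finite $X\subset L$ with $|X|\ge2$ splits in $G=\mathbb Q^*\times\mathbb Q^*$.*

*Proof.* Write $X=\{(a,a+1):a\in A\}$, and let $(x,y)$ denote a general element of $G$. Suppose that $X$ has no proper subset of kind (II). This means:

> $(\ast)$ Every homomorphism $G\to\mathbb R$ is either constant on $X$ or takes each value at fewer than $\delta|X|$ points of $X$.

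If all elements of $A$ had the same absolute value, then $A=\{a,-a\}$. The homomorphism $\log|y|$ would then separate the two points of $X$, contrary to $(\ast)$. So there is a prime $p$ such that $v_p$ is not constant on $A$.

By $(\ast)$ applied to $v_p(x)$, fewer than a third of the elements of $A$ have $v_p(a)=0$. Hence at least a third have $v_p(a)>0$, or at least a third have $v_p(a)<0$. The automorphism $(x,y)\mapsto(1/x,y/x)$ of $G$ sends $(a,a+1)$ to $(1/a,1/a+1)$, so we may assume the former.

If $v_p(a)>0$ then $v_p(a+1)=0$. Thus $(\ast)$ applied to $v_p(y)$ shows that $v_p(a+1)=0$ for every $a\in A$. Consequently $t:=\min_{a\in A}v_p(a)\ge0$. The set
$$H=\{(x,y)\in G: v_p(y-1)>t\}$$
is then a subgroup, since it is defined by the congruence $y\equiv1\pmod{p^{t+1}}$.

The points of $X$ outside $H$ are exactly those with $v_p(a)=t$. There is at least one such point, and by $(\ast)$ there are fewer than $\delta|X|$. So $X\cap H$ is a proper subset of kind (I). ∎

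## 3. Splitting implies growth

Theorem 2 follows at once from Lemma 3 and the next lemma.

**Lemma 4.** *Let $X$ be a finite non-empty subset of an abelian group $G$, written multiplicatively. Suppose that every subset of $X$ with at least two elements splits. Then (1) holds for every finite non-empty $B\subset G$.*

*Proof.* We use induction on $|X|$, for all $B$ simultaneously. If $|X|=1$, then $|BX|=|B|$ and (1) holds.

Let $|X|\ge2$ and put $M=|B|^{1-\eta}|X|^{m\eta}$. By induction, for all non-empty $B'\subseteq B$ and $X'\subsetneq X$,
$$\frac{|B'X'|}{M}\ \ge\ \Big(\frac{|B'|}{|B|}\Big)^{1-\eta}\Big(\frac{|X'|}{|X|}\Big)^{m\eta}\ \ge\ \frac{|B'|}{|B|}\Big(\frac{|X'|}{|X|}\Big)^{m\eta}. \tag{2}$$

Take $X_0\subsetneq X$ of kind (I) or (II). For kind (II), put $H=\ker f$. In both cases $X_0$ is the intersection of $X$ with a coset of $H$, and $|X_0|=\xi|X|$ with $\delta\le\xi<1$.

Partition $B$ into its non-empty intersections $B_1,\dots,B_n$ with cosets of $H$. Write $|B_i|=\beta_i|B|$, and let $\beta_1$ be the largest $\beta_i$. The sets $B_iX_0$ lie in distinct cosets of $H$. So (2) and $\sum_i\beta_i=1$ give
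$$\frac{|BX|}{M}\ \ge\ \sum_i\beta_i^{1-\eta}\xi^{m\eta}\ \ge\ \Big(\frac{\xi^m}{\beta_1}\Big)^{\eta}.$$
If $\beta_1\le\xi^m$ we are done. We may therefore assume that
$$\beta_1>\xi^m. \tag{3}$$

**Case 1: $\xi\ge1-\delta$.** Write $\xi=1-\varepsilon$, where $0<\varepsilon\le\delta$. By (3), $\beta_1\ge1-m\varepsilon$.

The set $B_1X_0$ lies in a single coset of $H$, and $B_1(X\setminus X_0)$ is disjoint from that coset. Applying (2) to these two sets gives
$$
\begin{aligned}
\frac{|BX|}{M}&\ge\beta_1\big((1-\varepsilon)^{m\eta}+\varepsilon^{m\eta}\big)\\
&\ge(1-m\varepsilon)(1-\varepsilon+\sqrt\varepsilon)&&\text{since } m\eta\le\tfrac12,\\
&\ge(1-m\varepsilon)(1+2m\varepsilon)&&\text{since }\sqrt\varepsilon\ge3m\varepsilon,\\
&\ge1&&\text{since } m\varepsilon\le\tfrac12 .
\end{aligned}
$$

**Case 2: $\xi<1-\delta$.** Now $X_0$ must be of kind (II), say $X_0=\{x\in X:f(x)=t\}$. More than $\delta|X|$ points of $X$ have $f(x)\ne t$. Replacing $(f,t)$ by $(-f,-t)$ if necessary, we may assume that
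$$X_+=\{x\in X:f(x)>t\}$$
has at least $\delta|X|/2$ elements. Let $s$ be the value of $f$ on $B_1$, and put
$$B_-=\{z\in B:f(z)\le s\},\qquad B_+=\{z\in B:f(z)\ge s\}.$$
These two sets cover $B$, and both contain $B_1$. By (3) and $\xi\ge\delta$, it follows that $|B_-|+|B_+|\ge(1+\delta^m)|B|$.

The sets $B_-X_0$ and $B_+X_+$ are disjoint, because $f\le s+t$ on the first and $f>s+t$ on the second. Applying (2) to these two sets gives
$$\frac{|BX|}{M}\ \ge\ (1+\delta^m)(\delta/2)^{m\eta}\ \ge\ 1 .$$
The last inequality holds because
$$m\eta\ln(2/\delta)\le 2m\delta^{m+1}\le\delta^m/2\le\ln(1+\delta^m).$$
This completes the induction. ∎

## 4. Proof of Theorem 1

Suppose that $X$ satisfies (1) for all $B$. Taking $B=X^{(j)}$ for $j=0,1,2,\dots$, where $X^{(0)}=\{1\}$, shows inductively that
$$|X^{(j)}|\ge|X|^{m(1-(1-\eta)^j)}.$$
Choose $m=8b$. Then $k=1/\eta$, so $(1-\eta)^k\le 1/e<1/2$, and
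$$|X^{(k)}|\ge|X|^{4b}. \tag{4}$$

Dividing $A$ by $u$, we may assume that $u=1$. Suppose first that $|A|\ge4$, and let
$$X=\{(a,a+1):a\in A\setminus\{0,-1\}\}.$$
Then $|X|\ge|A|-2\ge|A|^{1/2}$ and $X^{(k)}\subseteq A^{(k)}\times(A+1)^{(k)}$. By Theorem 2 and (4),
$$|A^{(k)}|\,|(A+1)^{(k)}|\ \ge\ |X|^{4b}\ \ge\ |A|^{2b},$$
which gives the theorem for these sets.

The case $|A|\le1$ is trivial, so let $|A|\in\{2,3\}$. If $A$ or $A+1$ contains non-zero elements $c,d$ with $|c|\ne|d|$, then the $k+1\ge3^b$ products $c^id^{k-i}$ are distinct, and we are done.

Otherwise each of $A$ and $A+1$ is contained in a set of the form $\{0,c,-c\}$. They cannot both have sum zero, so $|A|=2$. Each of them contains $0$ or has sum zero, which leaves only $A=\{0,-1\}$, $\{0,-2\}$ and $\{-1,1\}$. These are the excluded sets. ∎

## 5. Two further consequences

The other result in the abstract of [6] bounds the number of solutions of a linear equation in a set with small product set. It is a direct consequence of Theorem 2.

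**Corollary 5** ([6, Theorem 1.7]). *For every $\gamma>0$ there is a constant $C$ with the following property. If $A\subset\mathbb Q^*$ is finite, $|AA|\le K|A|$ and $c_1,c_2\in\mathbb Q^*$, then $c_1x+c_2y=1$ has at most $K^C|A|^\gamma$ solutions $(x,y)\in A\times A$.*

*Proof.* Suppose that there are $N\ge1$ solutions. The corresponding points $(-c_1x,c_2y)$ form an $N$-element subset $X$ of $L$. Taking $B=A\times A$ in Theorem 2 gives
$$K^2|A|^2\ \ge\ |AA|^2\ \ge\ |BX|\ \ge\ |A|^{2-2\eta}N^{m\eta}.$$
Hence $N\le K^{2/(m\eta)}|A|^{2/m}$. Take $m=\lceil2/\gamma\rceil$. ∎

Lemma 4 also proves the Bourgain–Chang theorem. We obtain $\log k=O(b\log b)$, the bound of Zhelezov and Pálvölgyi, which is of the optimal order [10].

**Corollary 6** ([1, 10]). *With $b$ and $k$ as in Theorem 1, every finite $A\subset\mathbb Q$ satisfies $\max\{|kA|,|A^{(k)}|\}\ge|A|^b$.*

*Proof.* Work in $G=(\mathbb Q,+)\times\mathbb Q^*$. We claim that $\{(a,a):a\in S\}$ splits for every finite $S\subset\mathbb Q^*$ with $|S|\ge2$.

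If $|S|=2$, the homomorphism $f(x,y)=x$ gives a proper subset of kind (II). Otherwise some $v_p$ is non-constant on $S$. Let $t$ be its least value on $S$. If at least $\delta|S|$ elements attain this value, then $f(x,y)=v_p(y)$ gives kind (II). If fewer do, then the subgroup $H=\{(x,y):v_p(x)>t\}$ gives kind (I). This proves the claim.

For $|A|\ge3$, apply Lemma 4 and (4) to $X=\{(a,a):a\in A\setminus\{0\}\}$. This gives
$$|kA|\,|A^{(k)}|\ge(|A|-1)^{4b}\ge|A|^{2b}.$$
For $|A|=2$ we have $|kA|=k+1\ge2^b$, and the case $|A|\le1$ is trivial. ∎
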